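\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\sE{\mathcal E}
\newcommand\sF{\mathcal F}
\newcommand\sH{\mathcal H}
\newcommand\sL{\mathcal L}
\newcommand\sP{\mathcal P}
\newcommand\sQ{\mathcal Q}
\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\Z{\mathbb Z}

\title[Generic vanishing via costalks]{A short proof of generic vanishing on homogeneous varieties via costalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the generic vanishing theorem of Sch\"urmann, Simpson and Wang on complete homogeneous varieties, with arbitrary coefficients. It rests on one pointwise formula: after a generic translation, the costalk of a tensor product is a shift of the tensor product of the costalks. This formula replaces both the base change theorems and the results on preservation of perversity used in earlier proofs. What remains is a dimension count and Artin's vanishing theorem.
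\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a partial flag variety of a complex semisimple group $G$, and let $X_\lambda^\circ$, $X_\mu^\circ$, $X_\nu^\circ$ be Schubert cells. For generic $g,h\in G$, the Euler characteristic of $X_\lambda^\circ\cap gX_\mu^\circ\cap hX_\nu^\circ$ is a structure constant for the Segre--Schwartz--MacPherson classes of Schubert cells. Knutson, Mihalcea and others conjectured that
\begin{equation}\label{eq_conj}
(-1)^{e}\chi(X_\lambda^\circ\cap gX_\mu^\circ\cap hX_\nu^\circ)\geq 0,
\end{equation}
where $e$ is the dimension of the intersection (see \cite{KZJ} and \cite[Conjecture D]{Kumar}). Knutson and Zinn-Justin \cite{KZJ} settled the case of type $A$ flag varieties with at most three steps. Sch\"urmann, Simpson and Wang obtained the general case from the following result.

\begin{theorem}[Generic vanishing, {\cite[Theorem 4]{SSW}}]\label{thm_GV}
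Suppose that a connected algebraic group $G$ acts transitively on a complete variety $X$. Let $A$ and $B_0$ be affine locally closed subvarieties of $X$, with $B_0$ smooth of pure codimension $d$, and let $\sP$ be a perverse sheaf on $A$. For $g\in G$ put $B=gB_0$, and write $j_A\colon A\cap B\to B$ and $j_B\colon A\cap B\to A$ for the inclusions. If $g$ is generic, then
\[
H^i_c\big(B,j_{A*}(\sP|_{A\cap B})\big)\cong H^i\big(A,j_{B!}(\sP|_{A\cap B})\big)
\]
for every $i$, and both groups are zero unless $i=-d$.
\end{theorem}

\begin{cor}[{\cite[Corollary 5]{SSW}}]\label{cor_Euler}
If moreover $\sP$ has finite dimensional stalks over a field, then $(-1)^d\chi(A\cap B,\sP|_{A\cap B})\geq 0$.
\end{cor}

We know of two earlier proofs of Theorem \ref{thm_GV}. The proof in \cite{SSW} first commutes a $!$-extension with a $*$-extension. This uses Kleiman's transversality theorem, the K\"unneth formula for direct images, and the base change theorems for $f_!$ and, under transversality, for $f_*$. It then uses that transversal restriction and quasi-finite affine direct images preserve perversity, and ends with Artin's vanishing theorem. Rai and Shuddhodan \cite{RS} work with \'etale sheaves in any characteristic. They prove the commutation in the family of all translates, by smooth descent and the K\"unneth formula for direct images. Next they show that a Radon transform is $t$-exact, using the $t$-exactness of smooth pullbacks and of quasi-finite affine direct images, and the relative form of Artin's theorem. Finally they pass to a single translate by Deligne's generic base change theorem.

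The purpose of this paper is to give a simpler proof, in the full generality of \cite{SSW}. It needs no base change theorem or K\"unneth formula for $f_*$, and no theorem saying that a functor preserves perversity. Their work is done by the following formula, in which $\sF_x^!=R\Gamma_{\{x\}}(X,\sF)$ is the costalk of $\sF$ at $x$.

\begin{prop}[Generic costalk formula]\label{prop_costalk}
Let $G$ and $X$ be as in Theorem \ref{thm_GV}, let $n=\dim X$, and let $\sF$ and $\sL$ be constructible complexes of abelian groups on $X$. Write $g\sL$ for the translate of $\sL$ by $g$. For generic $g\in G$ and all $x\in X$,
\[
(\sF\otimes g\sL)^!_x\cong \sF^!_x\otimes (g\sL)^!_x\,[2n].
\]
\end{prop}

The proof of this formula is a chain of three isomorphisms. Each of them computes the compactly supported cohomology of a product of two small polydiscs. Apart from the basic formalism of constructible sheaves and generic smoothness, the theorems that we quote on the way to Theorem \ref{thm_GV} are Thom's first isotopy lemma and Artin's vanishing theorem. The whole proof is in Section \ref{sec_proof}.

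\medskip
\noindent\textbf{Conventions.}
Varieties are complex algebraic, sheaves are taken in the classical topology, and all functors are derived. ``Generic'' means ``in a dense Zariski open subset''. The coefficient ring $\K$ in Theorem \ref{thm_GV} is any commutative ring. A complex is constructible if it is bounded and its cohomology sheaves are locally constant along the strata of an algebraic Whitney stratification; the stalks need not be finitely generated. Tensor products are over $\Z$, and we compute stalks and costalks as complexes of abelian groups. For $Z\subset X$ locally closed, $i_Z$ is the inclusion and $\Z_Z$ is the constant sheaf on $Z$ extended by zero.

For a constructible complex $\sF$, the sets
\[
\Sigma_k(\sF)=\{x: H^{-k}(\sF_x)\neq 0\}\quad\text{and}\quad \Sigma^!_k(\sF)=\{x: H^{k}(\sF^!_x)\neq 0\}
\]
are constructible, and only finitely many are nonempty. The \emph{support condition} says that $\dim\Sigma_k(\sF)\leq k$ for all $k\in\Z$, and the \emph{cosupport condition} says that $\dim\Sigma^!_k(\sF)\leq k$ for all $k\in\Z$, where $\dim\emptyset=-\infty$. A perverse sheaf is a constructible complex satisfying both.

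\section{Motivation of Proposition \ref{prop_costalk}}

The source of the vanishing in Theorem \ref{thm_GV} is the following classical theorem; see \cite[Corollary 6.0.4]{Sch} or \cite[Theorem 10.3.59]{MS}, where our complexes are called weakly constructible. Its hypotheses and conclusions only involve the underlying sheaves of abelian groups.

\begin{theorem}[Artin]\label{thm_Artin}
Let $\sF$ be a constructible complex on an affine variety $Y$. The support condition implies $H^i(Y,\sF)=0$ for $i>0$. The cosupport condition implies $H^i_c(Y,\sF)=0$ for $i<0$.
\end{theorem}

The idea of playing these two bounds against each other appears in Beilinson's work with generic hyperplanes \cite[Lemma 3.3]{Bei}, and in Mirkovi\'c's proof that Wakimoto sheaves are perverse \cite[Theorem 5]{AB}. It is used in \cite{SSW} and \cite{RS}, and we use it in the same way as \cite{SSW}. It calls for a complex on $X$ that is both a $!$-extension from $B$ and a $*$-extension from $A$.

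The earlier proofs construct one complex of each kind and compare them. However, everything that is needed can be read off at points. A complex is a $!$-extension from $B$ when its stalks vanish outside $B$. It is a $*$-extension from $A$ when its costalks vanish outside $A$. The hypotheses of Theorem \ref{thm_Artin} are also conditions on stalks and costalks. So it is enough to look at the single complex $(i_{A*}\sP)\otimes\Z_B$. Its stalks are evident, and Proposition \ref{prop_costalk} supplies its costalks.

\begin{ex}
Take $X=\mathbb P^1$, $G=PGL_2(\C)$, $A=B_0=\C$ and $\sP=\Z_A[1]$. If $g$ moves $\infty$, then $(i_{A*}\sP)\otimes\Z_B$ agrees with $i_{A*}\sP$ near $\infty$, so its costalk there is zero. If $g$ fixes $\infty$, this costalk is the shifted compactly supported cohomology of a punctured disc, so the formula of Proposition \ref{prop_costalk} fails. The conclusion of Theorem \ref{thm_GV} fails with it: the two sides are nonzero in degrees $1$ and $-1$ respectively.
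\end{ex}

\begin{rmk}
We do not claim that the costalk formula is new in itself. It can also be derived from Kleiman's theorem \cite{Kleiman} and the theory of non-characteristic inverse images \cite[Proposition 5.4.13]{KS}. In the direct proof below, the passage to the family of all translates goes back to \cite{Kleiman}. The reduction to an external product is used in \cite{SSW}, and in the family it is the main observation of \cite{RS}. Generic topological triviality, which underlies Lemma \ref{lem_fibre}, is classical \cite{Ver}. Our contribution is to carry out the argument on costalks, where one computation gives the isomorphism in Theorem \ref{thm_GV} together with the degree bound that is not evident.
\end{rmk}

\section{Proof of Theorem \ref{thm_GV}}\label{sec_proof}

\subsection{Two results on costalks}
On a smooth variety, the costalk of a constructible complex at $x$ is its compactly supported cohomology on a coordinate polydisc with centre $x$ and any sufficiently small radius $\varepsilon$. A product of two polydiscs of radius $\varepsilon$ is again such a polydisc. So the K\"unneth formula for compact supports gives the standard identity
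\begin{equation}\label{eq_product}
(\sF\boxtimes\sL)^!_{(x,y)}\cong\sF^!_x\otimes\sL^!_y
\end{equation}
(see also \cite[Proposition 10.2.9]{MS}). The constant sheaf on $\C^r$ has costalk $\Z[-2r]$, and costalks are invariant under local homeomorphisms. Hence, if a map $p$ is topologically a projection $\C^r\times V\to V$ near a point $z$, with $V$ open in the target, then
\begin{equation}\label{eq_ball}
(p^*\sF)^!_z\cong\sF^!_{p(z)}[-2r].
\end{equation}

\begin{lemma}\label{lem_fibre}
Let $G$ and $X$ be as in Theorem \ref{thm_GV}, let $m=\dim G$, and let $\sH$ be a constructible complex on $G\times X$, with restriction $\sH_g$ to $\{g\}\times X$. For generic $g$ and all $x\in X$, we have $\sH^!_{(g,x)}\cong(\sH_g)^!_x[-2m]$.
\end{lemma}

\begin{proof}
Choose a Whitney stratification adapted to $\sH$. The projection $G\times X\to G$ is proper. By generic smoothness, it is submersive on every stratum over a dense Zariski open set $U\subset G$. Thom's first isotopy lemma \cite[Part I, \S1.5]{GM} says that such a map is locally trivial, by homeomorphisms preserving the strata. So for $g\in U$ there are a ball $\Omega$ around $g$ and a homeomorphism $\phi$ of $\Omega\times X$ which is the identity on $\{g\}\times X$ and sends each $\Omega\times\{x\}$ into one stratum. The cohomology sheaves of $\phi^*\sH$ are locally constant on the balls $\Omega\times\{x\}$, so $\phi^*\sH$ is the pullback of a complex on $X$ \cite[Proposition 2.7.8]{KS}. Restriction to $\{g\}\times X$ shows that this complex is $\sH_g$. Now apply \eqref{eq_ball}.
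\end{proof}

\begin{lemma}\label{lem_extension}
Let $\sF$ be a constructible complex on a variety $Y$, and let $i\colon Z\to Y$ be the inclusion of a locally closed subvariety.
\begin{enumerate}
\item[(a)] If $\sF$ vanishes outside $\overline Z$, then $\sF^!_x\cong(\sF|_Z)^!_x$ for $x\in Z$.
\item[(b)] The adjunction map $\sF\to i_*(\sF|_Z)$ is an isomorphism if and only if $\sF^!_x=0$ for all $x\notin Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $Z$ is open in $\overline Z$. If $x\notin Z$, then $i_*(\sF|_Z)$ has the same cohomology on $Y$ and on $Y\setminus\{x\}$, so its costalk at $x$ is zero. This proves one direction of (b).

For the converse, note that a constructible complex whose costalks all vanish is zero. Indeed, near a general point of its support, the support is a manifold on which the complex is locally constant, so the costalk there is a shift of the stalk. Thus $\sF$ vanishes on $Y\setminus\overline Z$, and the adjunction map is an isomorphism on the open neighbourhood $Y\setminus(\overline Z\setminus Z)$ of $Z$. Outside $Z$, its source and target have zero costalks. So all costalks of its cone vanish, and the cone is zero.
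\end{proof}

\subsection{The proofs}
Let $m=\dim G$ and $n=\dim X$. The action is transitive, so $g\mapsto g^{-1}x$ is a submersion for each $x\in X$. Therefore
\[
q\colon G\times X\to X\times X,\qquad q(g,x)=(x,g^{-1}x),
\]
is a submersion, of relative dimension $m-n$.

\begin{proof}[Proof of Proposition \ref{prop_costalk}]
The complex $\sH=q^*(\sF\boxtimes\sL)$ has $\sH_g=\sF\otimes g\sL$. For generic $g$ and all $x$, Lemma \ref{lem_fibre}, \eqref{eq_ball} and \eqref{eq_product} give in turn
\[
(\sF\otimes g\sL)^!_x\cong\sH^!_{(g,x)}[2m]\cong(\sF\boxtimes\sL)^!_{(x,g^{-1}x)}[2n]\cong\sF^!_x\otimes(g\sL)^!_x[2n].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_GV}]
Put
\[
\sE=(i_{A*}\sP)\otimes\Z_B[-d]\quad\text{and}\quad\sQ=\sE|_{A\cap B}=\sP|_{A\cap B}[-d].
\]
Tensoring with $\Z_B$ means restricting to $B$ and extending by zero, so
\begin{equation}\label{eq_shriek}
\sE\cong i_{B!}(\sE|_B)\quad\text{and}\quad\sE|_A\cong j_{B!}\sQ.
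\end{equation}
By Lemma \ref{lem_extension}, the costalk of $i_{A*}\sP$ at $x$ is $\sP^!_x$ if $x\in A$, and zero otherwise. Since $B$ is smooth, the costalk of $\Z_B=g\Z_{B_0}$ at a point of $B$ is $\Z[2d-2n]$. For generic $g$, Proposition \ref{prop_costalk} therefore gives
\begin{equation}\label{eq_costalks}
\sE^!_x=0\ \text{ for }x\notin A,\qquad\sE^!_x\cong\sP^!_x[d]\ \text{ for }x\in A\cap B.
\end{equation}
At points of $B$ these are also the costalks of $\sE|_B$, by Lemma \ref{lem_extension}(a). So Lemma \ref{lem_extension}(b), applied on $X$ and on $B$, yields
\begin{equation}\label{eq_star}
\sE\cong i_{A*}(\sE|_A)\quad\text{and}\quad\sE|_B\cong j_{A*}\sQ.
\end{equation}
These isomorphisms are adjunction maps, so they are $\K$-linear. As $X$ is compact, \eqref{eq_shriek} and \eqref{eq_star} show that for every $i$,
\begin{equation}\label{eq_iso}
H^i_c(B,j_{A*}\sQ)\cong H^i_c(B,\sE|_B)\cong H^i(X,\sE)\cong H^i(A,\sE|_A)\cong H^i(A,j_{B!}\sQ).
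\end{equation}

It remains to show that these groups vanish for $i\neq0$. The stalk of $\sE$ is zero outside $B$ and is $\sP_x[-d]$ at $x\in A\cap B$. Together with \eqref{eq_costalks}, this gives
\begin{equation}\label{eq_supports}
\Sigma_k(\sE|_A)=\Sigma_{k+d}(\sP)\cap B\quad\text{and}\quad\Sigma^!_k(\sE|_B)=\Sigma^!_{k+d}(\sP)\cap B.
\end{equation}
For a constructible set $S\subset X$, the set $q^{-1}(S\times B_0)$ has dimension at most $\dim S-d+m$, and its fibre over $g\in G$ is $S\cap gB_0$. Hence $\dim(S\cap B)\leq\dim S-d$ for generic $g$. Apply this to the finitely many nonempty sets $\Sigma_{k+d}(\sP)$ and $\Sigma^!_{k+d}(\sP)$. Since $\sP$ is perverse, both sets in \eqref{eq_supports} have dimension at most $k$.

Thus $\sE|_A$ satisfies the support condition and $\sE|_B$ satisfies the cosupport condition. By Theorem \ref{thm_Artin}, the groups \eqref{eq_iso} vanish for $i>0$ because $A$ is affine, and for $i<0$ because $B$ is affine. Since $\sQ=\sP|_{A\cap B}[-d]$, the theorem follows.
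\end{proof}

\section{The signed Euler characteristics}

For completeness, we recall how Corollary \ref{cor_Euler} and inequality \eqref{eq_conj} are deduced in \cite{SSW}.

\begin{proof}[Proof of Corollary \ref{cor_Euler}]
On a complex variety, $\chi=\chi_c$ for constructible complexes with finite dimensional stalks \cite[Example 10.4.37]{MS}. Using this on $A\cap B$ and on $A$, we get
\[
\chi(A\cap B,\sP|_{A\cap B})=\chi_c\big(A,j_{B!}(\sP|_{A\cap B})\big)=\chi\big(A,j_{B!}(\sP|_{A\cap B})\big).
\]
By Theorem \ref{thm_GV}, the last number is $(-1)^d\dim H^{-d}\big(A,j_{B!}(\sP|_{A\cap B})\big)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq_conj}]
The dimension and the Euler characteristic of the triple intersection are constant on a dense open subset of $G\times G$, so we may choose $g$ first and $h$ afterwards. The variety $A=X_\lambda^\circ\cap gX_\mu^\circ$ is affine, being an intersection of affine subvarieties of a separated variety. Let $B_0=X_\nu^\circ$, of codimension $d$. By Kleiman's theorem \cite{Kleiman}, $A$ is smooth of pure dimension, and $A\cap hB_0$ is empty or has dimension $e=\dim A-d$. Now apply Corollary \ref{cor_Euler} to $\sP=\mathbb Q_A[\dim A]$.
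\end{proof}

\end{document}
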